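# Collapse of the Lobb–Watson spectral sequence and a fourth grading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lobb and Watson associate to a link with an involution a triply graded refinement of Khovanov homology and two spectral sequences. They ask whether the second spectral sequence always collapses at its third page. We prove that it does, for every involutive link. We use this to construct a fourth grading, and show that the resulting invariant is strictly stronger than theirs.

## 1. Introduction

We work over $\mathbb F=\mathbb Z/2$. An *involutive link* $L\subset S^3$ is an oriented link preserved as a set by a half-turn $\tau$ and not containing its axis. It has a *transvergent* diagram $D$ on $S^2$, on which $\tau$ acts by reflection in a circle, also called the axis.

The involution acts on the Khovanov complex $(\mathrm{CKh}(D),d)$. Let $\mathbf H_\tau(D)$ be the homology of $\partial=d+1+\tau$. It has a quantum grading $j$ and two filtrations. The filtration $\mathcal F$ comes from the homological degree $i$. The filtration $\mathcal G$ comes from a weight $k$, which up to a constant is the number of on-axis 1-smoothings plus half the number of off-axis ones.

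### Previous results

Lobb and Watson [LW, Theorem 1.1] prove that the associated graded space $\mathrm{Kh}^{i,j,k}_\tau(L)$ is an invariant. So are the two spectral sequences, from the pages $E^2_{\mathcal F}=\mathrm{Kh}(L)$ and $E^3_{\mathcal G}$ onwards. For strongly invertible links, $E^3_{\mathcal G}$ is Couture's homology of signed divides [Co]. They ask whether the $\mathcal G$ spectral sequence always collapses at $E^3_{\mathcal G}$ [LW, Question 6.5]. Lipshitz and Sarkar raise the question again in [LS2].

To my knowledge, collapse was known only in special cases. These include the examples in [LW, §6] and certain links built from Khovanov-thin links [CL, Proposition 6.3].

For diagrams in which the axis is perpendicular to the page, localization theorems are known for periodic links [SZ, BPS] and strongly invertible knots [LS2]. Their proofs use the Khovanov homotopy type. They do not apply directly here, because a reflection exchanges the two ladybug matchings of [LS1]. Chen and Yang [CY] show that the two kinds of diagram of a strongly invertible knot induce the same involution on Khovanov homology. This does not by itself determine $\mathbf H_\tau$.

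Mapping cone, tangle and Borel versions of the theory are developed in [Sa, BDMS1]. Collari and Lisca [CL] extend the Euler characteristic of $E^3_{\mathcal G}$ to a two-variable polynomial.

### New results

**Theorem A.** *For every involutive link, the $\mathcal G$ spectral sequence collapses at $E^3_{\mathcal G}$. Thus*
$$\bigoplus_i \mathrm{Kh}_\tau^{i,j,k}(L)\cong E^3_{\mathcal G}(L)^{j,k}.$$
*The same holds for the reduced theory.*

Consequently the $\mathcal F$ spectral sequence runs from Khovanov homology to $E^3_{\mathcal G}$. For every $j$,
$$\sum_k\dim E^3_{\mathcal G}(L)^{j,k}\le\sum_i\dim \mathrm{Kh}^{i,j}(L).\tag{1}$$
It also follows that, for strongly invertible links, $\mathrm{Kh}_\tau$ itself categorifies Couture's polynomial.

A *colouring* $\kappa$ of $L$ assigns alternating signs $\pm1$ to the arcs into which $L$ cuts the axis. There are two colourings. For a strongly invertible knot, choosing one amounts to choosing a half-axis. Tildes denote reduced groups.

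**Theorem B.** *Let $L$ be an involutive link meeting the axis, with colouring $\kappa$.*

1. *The group $\widetilde E^3_{\mathcal G}(L)$ has a relative $\mathbb Z$-grading $a$, in addition to $j$ and $k$, which is an invariant of $(L,\kappa)$. Replacing $\kappa$ by $-\kappa$ negates $a$.*
2. *There is a quadruply graded invariant of $(L,\kappa)$, defined up to an overall shift in $a$, with*
$$\bigoplus_a\widetilde{\mathrm{Kh}}{}_\tau^{i,j,k,a}(L,\kappa)\cong\widetilde{\mathrm{Kh}}{}_\tau^{i,j,k}(L).$$
3. *The connected sum of $n$ right-handed trefoils has $\lfloor n/2\rfloor+1$ strong inversions on which all the invariants of [LW, Theorem 1.1] agree, but which the new grading distinguishes pairwise, for any choice of colourings.*

If $L$ misses the axis, add a small split unknot that meets it. The reduced complex of the new link is the unreduced complex of $L$, so Theorem B refines $\mathrm{Kh}_\tau(L)$ in this case too.

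To prove Theorem A we compare $\mathrm{CKh}(D)$ with $C\otimes C$, where $C=E^2_{\mathcal G}$ and $\tau$ swaps the factors. The corresponding statement for tensor squares is classical; see [LT] for its use in Floer theory. Our description of cobordism maps follows the Burnside viewpoint of [LLS], and the set $\varepsilon(S)$ in §4 is a form of the ladybug matching. The invariance proof for Theorem B adapts the rigidity argument of [BN].

## 2. Notation

A *module* is a finite-dimensional module over $\mathbb F[\tau]/(\tau^2-1)$. Put
$$\widehat M=\ker(1+\tau)/\operatorname{im}(1+\tau).$$
This functor preserves tensor products and vanishes on free modules. If $\tau$ permutes a basis of $M$, the fixed basis elements form a basis of $\widehat M$. In such bases, the matrix of $\widehat f$ is a submatrix of the matrix of $f$.

Let $K$ be Khovanov's TQFT. It assigns $\mathbb F[x]/(x^2)$ to a circle, with $\Delta(1)=1\otimes x+x\otimes1$ and $\Delta(x)=x\otimes x$. The complex $\mathrm{CKh}(D)$ is the total complex $\mathrm{Tot}_PK$ over the cube $P$ of smoothings.

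The symmetric smoothings form a cube $Q=P^\tau$. It has one coordinate for each on-axis crossing and one for each mirror pair of crossings. Define functors on $Q$ by
$$N=\widehat K,\qquad W=N\otimes N,$$
with $\tau$ acting on $W$ by the swap. The space $N(v)$ has as basis the symmetric labellings of the circles at $v$ by $1$ and $x$. By [LW, Proposition 4.5 and §4.3], the page $E^2_{\mathcal G}$ is the complex
$$C(D)=\mathrm{Tot}_QN.$$
Hence $E^3_{\mathcal G}=H(C(D))$.

## 3. Three algebraic lemmas

For a bounded complex of modules $(X,d)$, write $\mathbf H(X)$ for the homology of $\partial=d+1+\tau$. Short exact sequences give exact triangles in $\mathbf H$.

**Lemma 1.** *If $X$ is acyclic or consists of free modules, then $\mathbf H(X)=0$. Equivariant quasi-isomorphisms induce isomorphisms on $\mathbf H$. For any finite-dimensional complex $C$,*
$$\dim\mathbf H(C\otimes C)=\dim H(C).$$

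*Proof.* If $X$ is acyclic, the top component of a $\partial$-cycle has the form $db$, and adding $\partial b$ lowers the top degree. If $X$ is free, the bottom component has the form $(1+\tau)b$, and adding $\partial b$ raises the bottom degree. Both processes terminate. The second claim follows by taking cones.

For the last claim, write $C=H\oplus C'$ with $H=H(C)$ and $C'$ acyclic. Then $C\otimes C$ is equivariantly the sum of $H\otimes H$ and an acyclic complex, and $\dim\widehat{H\otimes H}=\dim H$. ∎

Let $E$ be a functor from a cube $P$ to vector spaces. Let $\mathrm{Bar}_P^mE$ consist of the functions $\varphi$ on chains $0=v_0<\dots<v_m$ with $\varphi(v_0,\dots,v_m)\in E(v_m)$. The differential is
$$\delta\varphi(v_0,\dots,v_{m+1})=\sum_{l=1}^m\varphi(\dots,\widehat{v_l},\dots)+E(v_m\to v_{m+1})\,\varphi(v_0,\dots,v_m).$$

**Lemma 2.** *Let $\tau$ act on a cube $P$ by permuting coordinates, let $Q=P^\tau$, and let $E$ be an equivariant functor on $P$. Then $\mathbf H(\mathrm{Tot}_PE)\cong\mathbf H(\mathrm{Bar}_QE)$.*

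*Proof.* Define $\sigma:\mathrm{Bar}_PE\to\mathrm{Tot}_PE$ by letting $(\sigma\varphi)_v$ be the sum of $\varphi$ over the maximal chains from $0$ to $v$. This map is equivariant. It is a chain map because an interval of length two has exactly two middle elements.

Filter by the height of the last vertex. The graded piece of the bar complex at $v$ is $J_v\otimes E(v)$. Here $J_0=\mathbb F$. For $v\ne0$, the complex $J_v$ is the shifted reduced cochain complex of the order complex of the open interval $(0,v)$. That order complex is a sphere, possibly empty, and $\sigma$ evaluates on its fundamental class. So $\sigma$ is a quasi-isomorphism.

Restriction $\mathrm{Bar}_PE\to\mathrm{Bar}_QE$ is surjective. Its kernel is supported on chains not fixed by $\tau$, so it is free. Apply Lemma 1 to both maps. ∎

A *bimodule* over $Q$ is a family of modules $A(v,w)$, for $v\le w$, with functorial equivariant *extension maps*
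$$A(v,w)\to A(u,z)\qquad(u\le v\le w\le z).$$
An example is $\operatorname{Hom}(W(v),K(w))$, with $\tau$ acting by conjugation.

**Lemma 3.** *Suppose there are bimodules $B\subset A$, a bimodule map $\mathrm{ev}:A\to\operatorname{Hom}(W,K)$, and invariant elements $e_v\in A(v,v)$ such that:*

1. *every $B(v,w)$ is free;*
2. *for $v\le w$, the elements $e_v$ and $e_w$ have the same image in $A(v,w)/B(v,w)$;*
3. *$\mathrm{ev}(e_v)$ induces an isomorphism $\widehat{W(v)}\to\widehat{K(v)}$.*

*Then $\mathbf H(\mathrm{Bar}_QW)\cong\mathbf H(\mathrm{Bar}_QK)$.*

*Proof.* Consider cochains $h(v_0,\dots,v_m)\in A(v_0,v_m)$ on all strict chains of $Q$. Their differential is
$$\delta h(v_0,\dots,v_{m+1})=\sum_{l=0}^{m+1}h(\dots,\widehat{v_l},\dots),$$
with each term extended to $A(v_0,v_{m+1})$.

Put $h_0(v)=e_v$. By condition 2, $\delta h_0$ is an invariant cochain with values in $B$. By condition 1, it equals $(1+\tau)h_1$ for some $B$-valued $h_1$. Then $(1+\tau)\delta h_1=\delta^2h_0=0$. Continuing, we obtain finitely many cochains with
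$$\delta h_m=(1+\tau)h_{m+1}.$$

For $\varphi\in\mathrm{Bar}^p_QW$, set
$$(h_m\cup\varphi)(v_0,\dots,v_{p+m})=\mathrm{ev}\big(h_m(v_p,\dots,v_{p+m})\big)\,\varphi(v_0,\dots,v_p).$$
This product is equivariant and satisfies the Leibniz rule. Define $\Phi\varphi=\sum_m h_m\cup\tau^m\varphi$. Then
$$(\delta\Phi+\Phi\delta)\varphi=\sum_{m\ge0}\big((1+\tau)h_{m+1}\big)\cup\tau^m\varphi=(\tau\Phi+\Phi\tau)\varphi.$$
So $\Phi$ commutes with $\delta+1+\tau$.

Filter again by the height of the last vertex. The graded map at $v$ is
$$1\otimes\mathrm{ev}(e_v):J_v\otimes W(v)\to J_v\otimes K(v),$$
where $J_v$ is now formed in $Q$ and the differentials are $\delta\otimes1+1\otimes(1+\tau)$. By condition 3 and the Künneth formula, it is an isomorphism on homology. Hence so is $\Phi$. ∎

## 4. Proof of Theorem A

We construct the data required by Lemma 3.

For $v\le w$ in $Q$, let $\Sigma_{vw}\subset S^2\times[0,1]$ be the saddle cobordism, with $\Sigma_{vv}$ a product. Fix a checkerboard shading of $D$ and orient each $\Sigma_{vw}$ as the boundary of the shaded part. The reflection $\tau$ preserves $\Sigma_{vw}$ and reverses its orientation.

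A circle or component is *symmetric* if $\tau$ preserves it. Every other circle or component lies entirely to the left or right of the axis. *Planar* means of genus zero.

If $v<w$ is an edge of $Q$, all components of $\Sigma_{vw}$ are planar. Indeed, a component of positive genus would contain two saddles and have just one input and one output circle. But a mirror pair of surgeries on one symmetric circle produces three circles.

### 4.1 Markings

Given a labelling of the boundary of a cobordism, call a circle *marked* if it is an input labelled $x$ or an output labelled $1$. For a connected planar cobordism, a matrix entry of $K$ is $1$ if exactly one circle is marked, and is $0$ otherwise.

We use two labellings at once, red and blue. The involution acts by reflecting and exchanging the colours.

* Identify the basis of $K(v)$ with the pairs of labellings that agree on all circles.
* Identify the basis of $W(v)$ with the pairs that agree on all non-symmetric circles. Here $\ell_1\otimes\ell_2$ has red label $\ell_1$ and blue label $\ell_2$ on symmetric circles. Both its labels are $\ell_1$ on right-hand circles, and both are $\ell_2$ on left-hand circles.

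These identifications are equivariant.

A *marking* of a planar component $S$ is a pair $(c,c')$ of its boundary circles, the red mark and the blue mark. It determines both labellings of $\partial S$. We have $\tau(c,c')=(\tau c',\tau c)$. We use three kinds of marking.

* A *$K$-marking* has $c=c'$.
* A *$W$-marking* has $c$ and $c'$ both symmetric if $S$ is symmetric, and has $c=c'$ otherwise.
* A *mixed marking* has $c=c'$, or else $c$ and $c'$ are both symmetric input circles.

If $\Sigma_{vw}$ is planar, $K(v\to w)$ is the sum of the matrix units given by the $K$-markings of its components. Likewise $W(v\to w)$ is the sum over $W$-markings. To see the latter, note that a symmetric labelling with exactly one mark on a symmetric component must mark a symmetric circle.

On a non-symmetric component the three kinds coincide. On a symmetric component, the $\tau$-fixed markings of each kind are exactly the $(c,c)$ with $c$ symmetric.

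Suppose that a connected surface $S$ of genus $g$ is cut along horizontal levels into planar pieces. Markings of the pieces are *compatible* if the labels agree along the cuts. Equivalently, each cut circle is marked in each colour from exactly one side. The dual graph of the decomposition has first Betti number $g$. Counting its vertices and edges gives
$$\#\{\text{red marks on }\partial S\}=1-g,\tag{2}$$
and likewise for blue. Formula (2) remains true if we also allow unmarked pieces of genus one.

Regard a mark as an arrow pointing out of its piece. For decompositions into planar pieces we then have the following.

* **Tree rule.** If $g=0$, each marking of $S$ comes from exactly one compatible marking of the pieces. In each colour, all arrows point towards the marked boundary circle.
* **Cycle rule.** If $g=1$, there are exactly two compatible choices in each colour. Pieces off the unique cycle point towards it, and the cycle is directed coherently in one of its two directions.

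### 4.2 Tori

By a *torus* we mean a symmetric component $S$ of genus one. Cap off its boundary. Since $\tau$ reverses orientation, it acts on the first integral homology of the capped surface with eigenvalues $+1$ and $-1$. Choose corresponding primitive eigenvectors $\alpha,\beta$ with $\alpha\cdot\beta>0$. Define
$$\varepsilon(S)=\{\varepsilon_1,\varepsilon_2\},\qquad \varepsilon_1=\{\alpha,\beta\},\quad\varepsilon_2=\{-\alpha,-\beta\}.$$
This two-element set is independent of the choice. An inclusion of tori identifies their sets $\varepsilon$. We *define* the action of $\tau$ on $\varepsilon(S)$ to be the transposition.

Cut $S$ into planar pieces, and let $f$ be a compatible marking in which each piece has one of the three kinds. Take a cut circle on the cycle and orient it as the boundary of the piece that marks it red. Its homology class is primitive and does not depend on the chosen circle. It is an eigenvector, since $\tau$ permutes the circles on the cycle. Let $\operatorname{dir}(f)\in\varepsilon(S)$ be the element containing it. Reversing the red direction changes $\operatorname{dir}(f)$.

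**Lemma 4.** *Either $\tau$ fixes the cycle pointwise (the* open *case), or it reflects the cycle, fixing two vertices and no edge (the* closed *case). We have $\operatorname{dir}(\tau f)=\tau\operatorname{dir}(f)$, except when the cycle is open and the red and blue directions agree.*

*Proof.* The involution preserves levels, so it inverts no edge. It fixes some vertex of the cycle, since otherwise the whole cycle would lie on one side of the axis. This gives the two cases.

The red direction of $\tau f$ is the image under $\tau$ of the blue direction of $f$. This settles the open case. In the closed case every circle on the cycle is non-symmetric. A marking of any of the three kinds that puts one colour on such a circle puts both there. So the two directions of $f$ agree, and $\tau$ reverses them. ∎

### 4.3 Extension maps

Call $\Sigma_{vw}$ *good* if each component is planar or a torus. In that case put
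$$M(v,w)=\bigotimes_S M(S),$$
where $S$ runs over the components. The space $M(S)$ has as basis the mixed markings if $S$ is planar, and $\varepsilon(S)$ if $S$ is a torus. If $\Sigma_{vw}$ is not good, put $M(v,w)=0$.

Regard tori as carrying no marks. A basis element then determines boundary labels, and hence a matrix unit. This defines an equivariant map
$$\mathrm{ev}:M(v,w)\to\operatorname{Hom}(W(v),K(w)).$$

Let $u\le v\le w\le z$, and suppose $\Sigma_{uz}$ is good. Then $\Sigma_{uv}$, $\Sigma_{vw}$ and $\Sigma_{wz}$ are good, since a torus cannot contain two disjoint pieces of genus one. Choose edge paths from $u$ to $v$ and from $w$ to $z$. They cut the parts below and above the middle layer $\Sigma_{vw}$ into planar pieces.

A *filling* of a basis element $b\in M(v,w)$ consists of $W$-markings of the lower pieces and $K$-markings of the upper pieces, compatible with each other and with $b$. A filling determines a basis element of $M(u,z)$:

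* A planar component receives its boundary marking. This marking is mixed, because only symmetric input circles of $\Sigma_{uz}$ can carry one colour without the other.
* A torus containing a torus of $\Sigma_{vw}$ inherits the element of $\varepsilon$ specified by $b$.
* Any other torus receives $\operatorname{dir}$.

Define the extension of $b$ to be the sum of these elements over all fillings. This map is a tensor product over the components of $\Sigma_{uz}$. If $\Sigma_{uz}$ is not good, the extension map is zero.

**Lemma 5.** *The extension maps are independent of the edge paths and are functorial.*

*Proof.* Let $S'$ be a component of $\Sigma_{uv}$ or $\Sigma_{wz}$.

Suppose $S'$ is planar. We claim that the compatible $W$-markings (respectively $K$-markings) of its pieces correspond bijectively to the markings of $S'$ of the same kind. This is immediate from the tree rule, except for $W$-markings when $S'$ is symmetric.

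In that case the symmetric pieces form a nonempty subtree. In a $W$-marking of the pieces, arrows starting in this subtree stay in it, so both boundary marks are symmetric. Conversely, suppose both boundary marks are symmetric. By uniqueness, the arrows of each colour are invariant under reflection. So symmetric pieces mark symmetric circles, and every other piece points towards the subtree in both colours. This proves the claim.

We may therefore treat a planar $S'$ as a single piece. Doing so does not change $\operatorname{dir}$, which can be read from any cut circle on the cycle.

Suppose $S'$ is a torus. Its compatible markings put no marks on $\partial S'$, so they are independent of all the other choices. They contribute the factor $\sum_f\operatorname{dir}(f)$. For $K$-markings this factor is $\varepsilon_1+\varepsilon_2$, by the cycle rule. For $W$-markings it is zero. Indeed, in the open case all four pairs of directions occur. In the closed case none occurs, since a symmetric piece on the cycle would have to mark a non-symmetric circle.

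None of these answers depends on the paths. Functoriality follows by concatenating paths. ∎

The extension maps on $M$ need not be equivariant, because of the exception in Lemma 4. We pass to subspaces on which they are.

### 4.4 The bimodules

For each component $S$ of a good cobordism define $B(S)\subset A(S)\subset M(S)$ as follows.

* If $S$ is planar and non-symmetric, let $\omega_S$ be the sum of all its mixed markings. Put $B(S)=0$ and $A(S)=\mathbb F\omega_S$.
* If $S$ is planar and symmetric, let $\omega_S$ be the sum of its $\tau$-fixed mixed markings, which may be zero. Let $B(S)$ be the span of the other mixed markings, and put $A(S)=\mathbb F\omega_S+B(S)$.
* If $S$ is a torus, put $B(S)=A(S)=M(S)$.

Let $A(v,w)=\bigotimes_SA(S)$. Let $B(v,w)$ be spanned by the tensors with at least one factor in some $B(S)$. Both are zero if $\Sigma_{vw}$ is not good. The module $B(v,w)$ is free, because $\tau$ permutes its evident basis without fixed points.

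Put $\omega_{vw}=\bigotimes_S\omega_S$ if $\Sigma_{vw}$ is planar, and $\omega_{vw}=0$ otherwise.

**Lemma 6.** *The extension maps preserve $A$ and $B$, and send $\omega_{vw}$ to $\omega_{uz}$ modulo $B(u,z)$. On $A$ they commute with $\tau$ and with $\mathrm{ev}$.*

*Proof.* The first sentence needs proof only when $\Sigma_{uz}$ is good. Let $S$ be one of its components, and let $S_l$ be the components of $\Sigma_{vw}$ inside $S$. Let $b$ be a tensor product of basis vectors of the spaces $A(S_l)$.

If $S$ is planar and non-symmetric, the tree rule shows that $b$ extends to $\omega_S$.

Suppose $S$ is planar and symmetric. A fixed marking of $S$ comes from exactly one compatible marking of the pieces. That marking has equal colours on all pieces and is fixed on every symmetric piece. So each fixed marking of $S$ has coefficient $1$ in the extension of $b$ if all factors of $b$ are $\omega$'s, and coefficient $0$ otherwise.

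If $S$ is a torus, then $B(S)=M(S)$ and there is nothing to check. This proves the first sentence.

*Equivariance.* Expand $b$ in the basis of $M$. The involution takes the fillings of its terms bijectively to the fillings of the terms of $\tau b$. This proves equivariance except on a torus $S$ containing no torus of $\Sigma_{vw}$. There we must account for the exceptional fillings of Lemma 4.

In an exceptional filling, every piece on the cycle has a fixed marking. Reversing both colours around the cycle replaces these by other fixed markings. If one fixed marking of $S_l$ occurs in $b$, then all do. Hence reversal pairs off the exceptional fillings. Each pair contributes the invariant element $\varepsilon_1+\varepsilon_2$, and $b$ and $\tau b$ have equally many pairs. This proves equivariance.

*Evaluation.* By matrix multiplication, $K(w\to z)\,\mathrm{ev}(b)\,W(u\to v)$ is the sum over fillings of the matrix units given by their boundary labels. This proves the claim when $\Sigma_{uz}$ is good.

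Otherwise we must show that the sum vanishes. We may assume $\Sigma_{vw}$ is good. A component of $\Sigma_{uz}$ of genus at least two has no fillings, by (2). A non-symmetric component of genus one has only planar pieces, and on each of them all markings $(c,c)$ occur. By the cycle rule it has exactly two compatible markings. They have the same boundary labels, so they cancel. ∎

### 4.5 Conclusion

Put $e_v=\omega_{vv}$. The map $\mathrm{ev}(e_v)$ is the identity on non-symmetric circles. On a symmetric circle it is
$$1\otimes1\mapsto1,\qquad x\otimes x\mapsto x,\qquad 1\otimes x,\ x\otimes1\mapsto0.$$
It takes the fixed basis of $W(v)$ bijectively to that of $K(v)$. Together with Lemma 6, this verifies all the hypotheses of Lemma 3.

Apply Lemma 2 to $K$ on $P$. Apply it also to the functor $(v,w)\mapsto N(v)\otimes N(w)$ on $Q\times Q$ with the swap, whose restriction to the diagonal is $W$. With $C=C(D)$, we obtain
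$$\mathbf H_\tau(D)\cong\mathbf H(\mathrm{Bar}_QK)\cong\mathbf H(\mathrm{Bar}_QW)\cong\mathbf H(C\otimes C).$$
By Lemma 1, $\dim E^\infty_{\mathcal G}=\dim H(C)=\dim E^3_{\mathcal G}$. So every differential from the third page onwards vanishes.

For the reduced theory we use Shumakovitch's operator $\nu=\sum_p\partial/\partial x_p$, summed over the circles of a smoothing [Sh]. It commutes with $\tau$, births, deaths and saddles. Let $x_0$ be multiplication by $x$ at a point where $L$ meets the axis. Then
$$\nu^2=x_0^2=0,\qquad\nu x_0+x_0\nu=1.$$
Hence there is a splitting of bifiltered complexes with involution
$$\mathrm{CKh}(D)=\ker\nu\oplus x_0\ker\nu.\tag{3}$$
Each summand is isomorphic to the reduced complex, up to a shift in $j$. So the reduced spectral sequence also collapses. This proves Theorem A. ∎

## 5. The fourth grading

### 5.1 Definition

Choose a point $\infty$ on the axis and off the diagram. Let $s$ be a symmetric crossingless diagram, with alternating signs $\kappa$ on the intervals into which it cuts the axis. A *region* will mean a component of $S^2\setminus s$ that meets the axis. Each region $R$ has a sign $\kappa(R)$. The regions are the vertices of a tree whose edges are the symmetric circles.

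The algebra $N(s)$ is a polynomial algebra modulo the squares of its generators. It has one generator $x_p$ for each symmetric circle $p$, and one generator $X=x\otimes x$ for each mirror pair of circles. Put
$$y_p=x_p+x_{p'},$$
where $p'$ is the symmetric circle immediately enclosing $p$, and $x_{p'}=0$ if there is none. The $y_p$ may replace the $x_p$ as generators.

Give each $X$ degree $0$, and give $y_p$ the sign of the region just outside $p$ as its degree. Shift this grading so that the unit has degree
$$|1|=\tfrac12\sum_R\kappa(R).$$

If symmetric circles $p,q$ border the same region $R$, multiplication by $x_p+x_q$ has degree $\kappa(R)$. On $N(s)$, the operator $\nu$ is the sum of $\partial/\partial x_p$ over the symmetric circles. Its kernel is generated by the $X$'s and these elements $x_p+x_q$. Thus **the kernel of $\nu$ is graded, and its grading does not depend on $\infty$.**

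**Lemma 7.** *Consider symmetric cobordisms avoiding $\infty$. A mirror pair of off-axis births, deaths or saddles induces a map of degree $0$ on $N$. An on-axis birth, death or saddle that creates or destroys an axis interval of sign $\eta$ induces a map of degree $\eta/2$.*

*Proof.* An off-axis move involving at most one symmetric circle leaves the tree unchanged and acts only on the variables $X$.

The remaining off-axis move is a pair of saddles between two symmetric circles, across a region of sign $\eta$. This region splits in two, and two regions of sign $-\eta$ fuse. So $|1|$ increases by $\eta$. The map sends $1$ to $x_p+x_q$, where the new circles $p,q$ both border the fused region. This contributes degree $-\eta$.

For each interval $I$ of the axis minus $s\cup\{\infty\}$, let $y_I$ be the sum of the variables at its endpoints, with $\infty$ contributing zero. It has degree $\kappa(I)$ both before and after the move. The map commutes with the $y_I$ and the $X$'s, and these generate the algebra. So the map has degree $0$.

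There are four on-axis cases.

1. *Two symmetric circles merge.* The map identifies their variables, and is a graded algebra map before the shift. Two regions of sign $-\eta$ fuse, so the degree is $\eta/2$.
2. *A symmetric circle splits into symmetric circles $p,q$.* The map lifts along the map of case 1 and multiplies by $x_p+x_q$. Its degree is $\eta-\eta/2$.
3. *An innermost symmetric circle is born, or is formed from a mirror pair.* The map is the inclusion on the $y$'s, and kills the $X$ of that pair if there is one. A region of sign $\eta$ appears, so the degree is $\eta/2$.
4. *An innermost symmetric circle $p$ dies, or splits into a mirror pair.* The map is $\partial/\partial y_p$ or $X\,\partial/\partial y_p$. Here $y_p$ has degree $-\eta$, and a region of sign $\eta$ disappears. The degree is $\eta-\eta/2$. ∎

Now let $D$ have a colouring $\kappa$. At an on-axis crossing $c$, one of the two smoothings creates a small axis interval. Its sign $\kappa_c$ is opposite to that of the adjacent arc of the axis. On the summand $N(v)$ of $C(D)$ define
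$$a=|\cdot|-\tfrac12\sum_{c\text{ on the axis}}\kappa_cv_c.$$
By Lemma 7 the differential preserves $a$. The changes in $|1|$ computed in its proof show that all values of $a$ differ by integers. Replacing $\kappa$ by $-\kappa$ negates $a$.

By (3), the subcomplex $\widetilde C(D)=\ker\nu\subset C(D)$ computes $\widetilde E^3_{\mathcal G}$, and its homology is the kernel of $\nu$ on $H(C(D))$. Its $a$-grading is independent of $\infty$.

By Theorem A, $\widetilde E^3_{\mathcal G}$ is the $\mathcal G$-associated graded of $\widetilde{\mathbf H}_\tau$. It therefore inherits the filtration $\mathcal F$, whose associated graded is $\widetilde{\mathrm{Kh}}_\tau$. In each bidegree $(j,k)$, let $\mathcal A^a$ be the sum of the parts of degree at most $a$. Define
$$\widetilde{\mathrm{Kh}}{}_\tau^{i,j,k,a}=\frac{\mathcal F^i\cap\mathcal A^a}{(\mathcal F^{i-1}\cap\mathcal A^a)+(\mathcal F^i\cap\mathcal A^{a-1})}.$$
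Summing over $a$ recovers $\widetilde{\mathrm{Kh}}{}_\tau^{i,j,k}$.

### 5.2 Invariance

We use two results of Lobb and Watson.

**(I)** Diagrams of equivariantly isotopic links are related by equivariant isotopy of $S^2$ and eight involutive Reidemeister moves. For conjugate strong inversions one also allows a half-turn of the diagram sphere that reverses the axis. See [LW, Theorem 2.3 and Proposition 2.4], and [BDMS2] for a detailed treatment.

**(II)** For each Reidemeister move there is a $\mathcal G$-filtered chain map $g$ for $\partial$ that preserves $j$ and induces a bifiltered isomorphism on $\mathbf H_\tau$. It has the form $g=g'+g''\tau$. The entries of $g'$ and $g''$ are sums of local cobordism maps, extended by the identity, given by formulas independent of the orientation and of the rest of the diagram. See [LW, §3.6 and §5, especially §5.3]. Their move M3 is used in an equivalent form relating two 4-strand braids.

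Isotopy of $S^2$ and the half-turn clearly preserve our construction. Parts 1 and 2 of Theorem B therefore follow from the next proposition.

**Proposition 8.** *For a suitable choice of $\infty$, the isomorphism $g_*:H(C(D))\to H(C(D'))$ is homogeneous in $a$ and commutes with $\nu$.*

*Proof.* Enclose the move in a symmetric disc. For an off-axis move, obtain this disc by joining its two discs with a thin symmetric band transverse to $D$. Choose $\infty$ on the boundary of the disc, and view the disc as the upper half-plane, with vertical axis.

Write $D=UT$ and $D'=UT'$, where $U$ is the lower tangle. In every case $T$ and $T'$ are isotopic trivial tangles, with $m$ arcs, say. Let a bar denote reflection in the horizontal line. Then $\overline TT'$ is an involutive diagram whose underlying link is the $m$-component unlink. By (1),
$$\dim H(C(\overline TT'))^{j=m}\le1,\qquad H(C(\overline TT'))^{j>m}=0.\tag{4}$$

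**Step 1: a homogeneous pairing.** Recall from [Kh, BN] that local morphisms between smoothings $t,t'$ are the elements of $K(\bar tt')$. They act through maps
$$K(\bar tt')\otimes K(ut)\to K(ut'),$$
obtained by placing $\bar tt'$ above $ut$ and contracting $\bar t$ against $t$. The complex of local morphisms from $T$ to $T'$ is $\mathrm{CKh}(\overline TT')$. Morphisms preserving the quantum grading lie in degree $j=m$.

Restrict to symmetric smoothings and apply $M\mapsto\widehat M$. This gives a pairing
$$\mu:C(\overline TT')\otimes C(UT)\to C(UT'),$$
which is zero unless the smoothings of $\overline T$ and $T$ match. It is a chain map, because the differential of $C(\overline TT')$ is pre- and postcomposition with the edge cobordisms of the symmetric cubes.

Colour all three diagrams with the same sign $\eta$ at $\infty$. Sweep out the contraction using a symmetric Morse height function on $t$. Off-axis critical points occur in mirror pairs. There is one on-axis critical point for each of the $r$ axis points of $t$. These destroy intervals of signs $\eta,-\eta,\eta,\dots$ in turn.

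The right half of $t$ has $m+r$ endpoints, so $r\equiv m\pmod2$. By Lemma 7, the degree of the contraction is therefore independent of $u,t,t'$. Forming the disjoint union shifts degrees by the constant $-\eta/2$. Finally, matching smoothings of a crossing of $T$ and of $\overline T$ have coordinates $v_c$ and $1-v_c$, so their corrections to $a$ have constant sum. Thus $\mu$ is homogeneous in $a$.

**Step 2: $g_*$ is multiplication by a class.** For symmetric smoothings $t,t'$ of equal $k$-weight, put
$$\varphi_{t't}=g'_{t't}+g''_{t't}\in K(\bar tt').$$
Since $g$ is a $\mathcal G$-filtered chain map, its weight-preserving part commutes with $\tau$. For symmetric $u$, its block $K(ut)\to K(ut')$ acts on invariant vectors as $\varphi_{t't}$.

Take $U=\bar t$ and apply this block to the identity morphism $1_t\in K(\bar tt)$. It follows that $\varphi_{t't}$ is invariant. These elements therefore define an element $\varphi\in C(\overline TT')$ of quantum degree $m$. For every $U$, the map induced by $g$ on $E^2_{\mathcal G}$ is $\mu(\varphi\otimes-)$.

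This is a chain map, so $\mu(d\varphi\otimes-)=0$ for every $U$. Evaluating again on each $1_t$ gives $d\varphi=0$. Hence $g_*=\mu([\varphi]\otimes-)$.

**Step 3.** By (4), the class $[\varphi]$ lies in an $a$-graded space of dimension at most one. So it is homogeneous, and so is $g_*$. Moreover,
$$\nu\mu(\varphi\otimes z)=\mu(\nu\varphi\otimes z)+\mu(\varphi\otimes\nu z).$$
The cycle $\nu\varphi$ has quantum degree $m+2$, so it is a boundary by (4). Thus $g_*$ commutes with $\nu$. ∎

## 6. The new invariant is strictly stronger

Draw the right-handed trefoil as the closure of $\sigma_1^3$ with threefold symmetry, with the axis through one crossing $c$. Its all-zero smoothing consists of two concentric circles. Give the annulus between them the sign $-1$, so that $\kappa_c=-1$.

The first coordinate of $Q$ will be $c$, and the second the mirror pair of crossings. At a vertex with two symmetric circles, write $y$ for the sum of their variables. The complex $\widetilde C$ has the following generators.

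| Vertex | Circles | Generators | $a$ |
|---|---|---|---|
| $00$ | two symmetric | $1,\ y$ | $\frac12,\ -\frac12$ |
| $10$ | one symmetric | $1$ | $\frac12$ |
| $01$ | two symmetric | $1,\ y$ | $-\frac12,\ \frac12$ |
| $11$ | one symmetric, one pair | $1,\ X$ | $\frac12,\ \frac12$ |

The nonzero differentials are
$$d1_{00}=1_{10}+y_{01},\qquad d1_{10}=dy_{01}=X_{11}.$$
The homology has basis $y_{00},1_{01},1_{11}$, in reduced bidegrees $(j,k)=(2,0),(6,1),(8,2)$. Record $(j,k,a)$ by $q^jt^kz^a$. After a shift in $a$, the Poincaré polynomial is
$$p(z)=q^2+tq^6+zt^2q^8.$$
The other colouring gives $p(z^{-1})$.

To form an equivariant connected sum, place $D_1$ above $D_2$ and join two strands that cross the axis by an on-axis saddle. On each smoothing, $\ker\nu\subset K$ is generated by the sums of two circle variables. It follows that the saddle induces an isomorphism
$$\ker\nu_{D_1}\otimes\ker\nu_{D_2}\longrightarrow\ker\nu_{D_1\#D_2}.$$
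It commutes with $d$ and $\tau$, and preserves $i$, $k$ and the reduced quantum grading. By (3), the bifiltered complex with involution of the sum does not depend on which strands are joined, or from which sides. Neither, therefore, does any invariant in [LW, Theorem 1.1].

By Lemma 7, the induced isomorphism $\widetilde C(D_1)\otimes\widetilde C(D_2)\to\widetilde C(D_1\#D_2)$ is homogeneous in $a$, when the colourings agree on the interval between the diagrams. Each new trefoil can be attached from either of its half-axes, and so with either colouring. For each $0\le r\le n$ we thus obtain a strong inversion on the sum of $n$ trefoils with polynomial
$$p(z)^r\,p(z^{-1})^{n-r}.$$

The unique generator with $j=2n$ fixes the shift in $a$. The coefficient of $t^2q^{2n+6}$ is
$$rz+(n-r)z^{-1}.$$
Changing the colouring exchanges $z$ and $z^{-1}$, so the invariant determines the unordered pair $\{r,n-r\}$. There are $\lfloor n/2\rfloor+1$ such pairs. This completes the proof of Theorem B. ∎

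## References

* **[BN]** D. Bar-Natan, *Khovanov's homology for tangles and cobordisms*, Geom. Topol. 9 (2005).
* **[BDMS1]** M. Borodzik, I. Dai, A. Mallick, M. Stoffregen, *Khovanov homology and equivariant surfaces*, arXiv:2507.13642.
* **[BDMS2]** M. Borodzik, I. Dai, A. Mallick, M. Stoffregen, *Reidemeister and movie moves for involutive links*, arXiv:2604.26369.
* **[BPS]** M. Borodzik, W. Politarczyk, M. Silvero, *Khovanov homotopy type, periodic links and localizations*, Math. Ann. 380 (2021).
* **[CL]** C. Collari, P. Lisca, *A polynomial invariant of strongly involutive links*, arXiv:2606.21471.
* **[Co]** O. Couture, *Khovanov homology for signed divides*, Algebr. Geom. Topol. 9 (2009).
* **[CY]** D. Chen, H. Yang, *The flip map and involutions on Khovanov homology*, arXiv:2506.00824.
* **[Kh]** M. Khovanov, *A functor-valued invariant of tangles*, Algebr. Geom. Topol. 2 (2002).
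* **[LLS]** T. Lawson, R. Lipshitz, S. Sarkar, *Khovanov homotopy type, Burnside category and products*, Geom. Topol. 24 (2020).
* **[LS1]** R. Lipshitz, S. Sarkar, *A Khovanov stable homotopy type*, J. Amer. Math. Soc. 27 (2014).
* **[LS2]** R. Lipshitz, S. Sarkar, *Khovanov homology of strongly invertible knots and their quotients*, arXiv:2203.13895.
* **[LT]** R. Lipshitz, D. Treumann, *Noncommutative Hodge-to-de Rham spectral sequence and the Heegaard Floer homology of double branched covers*, J. Eur. Math. Soc. 18 (2016).
* **[LW]** A. Lobb, L. Watson, *A refinement of Khovanov homology*, Geom. Topol. 25 (2021); arXiv:1908.00082.
* **[Sa]** T. Sano, *Involutive Khovanov homology and equivariant knots*, I and II, arXiv:2404.08568 and arXiv:2608.07114.
* **[Sh]** A. Shumakovitch, *Torsion of Khovanov homology*, Fund. Math. 225 (2014).
* **[SZ]** M. Stoffregen, M. Zhang, *Localization in Khovanov homology*, Geom. Topol. 28 (2024).
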